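\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\eee}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\sss}{{\mathcal S}}
\newcommand{\hG}{\widehat G}
\newcommand{\cp}{{\curlywedge}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Meyer sets and approximate eigenvalues]
{Meyer sets, approximate eigenvalues, and topological conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Delone sets in a second countable locally compact
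abelian group are topologically conjugate to Meyer sets, assuming neither
repetitivity nor finite local complexity. They are the sets whose hull is
expansive, has a totally disconnected transversal, and has a Meyer set of
approximate eigenvalues. This extends a theorem of Kellendonk and Sadun on
repetitive sets of finite local complexity in $\R^d$. In their setting we
also characterize the Meyer property itself by eigenvalues, and classify
all Meyer sets in a pointed conjugacy class up to mutual local
derivability. Examples show that a relatively dense set of eigenvalues,
exact or approximate, is not enough in general.
\end{abstract}

\maketitle

\section{Introduction}

The Bragg peaks of a quasicrystal are eigenvalues of a dynamical system,
namely the translation action on the hull $\Omega$ of the point set
$\Lambda$ that models the material. One would like to read off the geometry
of $\Lambda$ from these eigenvalues. Kellendonk and Sadun
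\cite[Theorem~1.1]{KS} did this for the Meyer property. They proved that,
among repetitive Delone sets of finite local complexity (FLC) in $\R^d$,
those that are topologically conjugate to Meyer sets are precisely those
whose topological eigenvalues span $\R^{d*}$.

Several later papers are close to this result. Allendes Cerda and Coronel
\cite{AC} obtained the eigenvalues of a repetitive Meyer set from the
address map of Lagarias. Aujogue \cite{Au}, extending \cite{BLM},
characterized model sets among the repetitive Meyer sets of a locally
compact abelian group. Kellendonk and Sadun \cite{KS2} found all FLC sets
that are conjugate to a model set with Euclidean internal space and
polyhedral window. These results begin with a repetitive set that is already
known to be Meyer. Here we characterize conjugacy to a Meyer set for
arbitrary Delone sets, in an arbitrary second countable locally compact
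abelian group $G$.

Eigenvalues alone cannot do this, since a non-repetitive Meyer set may have
no topological eigenvalue other than $0$. Let $\TM=\R/\Z$, let $\|\cdot\|$
be the distance to the nearest integer, and let $\hG$ be the group of
continuous homomorphisms $G\to\TM$. We call $\beta\in\hG$ an
{\em $\epsilon$-eigenvalue} if some continuous $f:\Omega\to\TM$ satisfies
\begin{equation}\label{eq-EV}
\|f(\omega-t)-f(\omega)-\beta(t)\|\le\epsilon
\qquad\text{for all }\omega\in\Omega,\ t\in G.
\end{equation}
Note that the error is bounded uniformly in $t$. The set $E_\epsilon$ of
$\epsilon$-eigenvalues is a conjugacy invariant, and $E=E_0$ is the group of
topological eigenvalues.

Finite local complexity is replaced by a dynamical condition of the kind
studied in \cite{FS}. We call $\Lambda$ {\em symbolic} if its hull is
expansive and has a totally disconnected canonical transversal (see
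Section~\ref{sec-prelim}). This is automatic for FLC Delone sets in $\R^d$,
or in any compactly generated group.

\begin{thm}\label{main}
For a Delone set $\Lambda$ in a second countable locally compact abelian
group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ is topologically conjugate to a Meyer set.
\item[(ii)] $\Lambda$ is symbolic, and $E_\epsilon$ contains a Meyer set of
$\hG$ for every $\epsilon>0$.
\item[(iii)] $\Lambda$ is symbolic, and $E_\epsilon$ contains a Meyer set of
$\hG$ for some $\epsilon<1/12$.
\end{enumerate}
When these hold, the conjugacy can be realized by an arbitrarily small
displacement of the points.
\end{thm}

We have not tried to optimize the constant $1/12$. The criterion becomes
simpler in two cases.

\begin{cor}\label{cor-main}
Let $\Lambda\subset G$ be a symbolic Delone set.
\begin{enumerate}
\item[(a)] If $\Omega$ is minimal, then $\Lambda$ is conjugate to a Meyer
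set if and only if $E$ contains a Meyer set.
\item[(b)] If $G=\R^d$ and $\check H^1(\Omega,\Z)$ has finite rank, then
$\Lambda$ is conjugate to a Meyer set if and only if $E_\epsilon$ is
relatively dense for some $\epsilon<1/12$.
\end{enumerate}
\end{cor}

A subgroup of $\R^{d*}$ contains a Meyer set exactly when it spans. Thus the
theorem of \cite{KS} is the Euclidean FLC case of part (a). Its proof in
\cite{KS} uses a factor map onto a $d$-torus. For us there may be no
nontrivial equicontinuous factor, and $G$ may have no lattice. Instead we
show that the error terms in (\ref{eq-EV}), taken modulo weakly pattern
equivariant functions, span a finite dimensional space as $\beta$ runs over
a Meyer set. This allows the errors to be absorbed into the internal group
of a cut and project scheme.

Our second theorem sharpens the result of \cite{KS} in its original setting.
It tells when $\Lambda$ is itself Meyer, and it finds all the Meyer sets
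conjugate to $\Lambda$. Let $\rd{y}$ be the integer nearest to $y$, and let
\[
\RR_\Lambda(R)=\{x-y:(\Lambda-x)\cap B_R=(\Lambda-y)\cap B_R\}
\]
be the set of return vectors of patches of radius $R$. For $G=\R^d$ we
regard eigenvalues as real linear forms and put
\[
\sss(E)=\Big\{\sum_i\beta_i\otimes v_i\in E\otimes_\Z\R^d:\
\sum_i\beta_i(t)v_i=t\ \text{ for all }t\in\R^d\Big\}.
\]

\begin{thm}\label{main2}
Let $\Lambda\subset\R^d$ be a repetitive FLC Delone set.
\begin{enumerate}
\item[(a)] $\Lambda$ is Meyer if and only if there are
$\beta_1,\dots,\beta_n\in E$, $v_1,\dots,v_n\in\R^d$ and $R>0$ such that
\begin{equation}\label{eq-round}
t=\sum_i\rd{\beta_i(t)}\,v_i\qquad\text{for all }t\in\RR_\Lambda(R).
\end{equation}
The tensor $\tau_\Lambda=\sum_i\beta_i\otimes v_i$ is then unique and lies
in $\sss(E)$.
\item[(b)] The map $M\mapsto\tau_M$ is a bijection from the Meyer sets
pointed conjugate to $\Lambda$, modulo mutual local derivability, onto
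$\sss(E)$.
\end{enumerate}
\end{thm}

The set $\sss(E)$ is nonempty exactly when $E$ spans $\R^{d*}$, which is
again the theorem of \cite{KS}. In that case it is an affine space of
dimension $d(\rank E-d)$, possibly infinite. In particular, the Meyer
representative is unique up to mutual local derivability if and only if
$\rank E=d$. Part (b) is the counterpart, for all repetitive Meyer sets, of
the description by reprojections in \cite{KS2}. The ``only if'' direction of
(a) is essentially contained in \cite{AC}.

Finally, one cannot weaken ``contains a Meyer set'' to ``is relatively
dense'' in Theorem~\ref{main} or in Corollary~\ref{cor-main}(a). In
Section~\ref{sec-ex} we construct a repetitive FLC set in a compactly
generated group for which $E$ is dense in $\hG$, and an FLC set in $\R$ for
which $E_\epsilon$ is relatively dense for all $\epsilon>0$. Neither is
conjugate to a Meyer set.

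\section{Preliminaries}\label{sec-prelim}

Fix a translation invariant metric $|s-t|$ on $G$ whose closed balls
$B_R=\{t:|t|\le R\}$ are compact. A set $\Lambda$ is {\em Delone} if there
are $r,R_0>0$ such that its points are at least $r$ apart and
$\Lambda+B_{R_0}=G$. Its hull $\Omega=\Omega_\Lambda$ is the closure of its
translates in the Chabauty--Fell topology. This is a compact metrizable
space of Delone sets with the same constants, and we fix a metric $D$ on it.
A basis for its uniform structure consists of the relations ``every point of
either set in $B_R$ is within $\eta$ of the other set''. See \cite{BL} for
these facts. The {\em canonical transversal} is
$\Xi=\{\omega\in\Omega:0\in\omega\}$. Two Delone sets $\Lambda$ and $M$ are
{\em (topologically) conjugate} if some homeomorphism
$\Omega_\Lambda\to\Omega_M$ commutes with translations, and {\em pointed
conjugate} if it can be chosen to send $\Lambda$ to $M$.

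The hull is {\em expansive} if for each $\eta>0$ there is $\delta>0$ such
that $\sup_tD(\omega-t,\omega'-t)\le\delta$ implies $\omega'=\omega-s$ for
some $s\in B_\eta$. By the description of the uniform structure, we get an
equivalent definition if we replace this supremum by the Hausdorff distance
between the subsets $\omega,\omega'$ of $G$.

$\Lambda$ has FLC if $\Lambda-\Lambda$ is locally finite. In that case
$\omega-\omega\subset\Lambda-\Lambda$ for all $\omega\in\Omega$, and for all
$R,\eta>0$ there is $\delta>0$ such that
\begin{equation}\label{eq-match}
D(\omega,\omega')\le\delta\ \Longrightarrow\
\omega\cap B_R=(\omega'-s)\cap B_R\ \text{ for some }s\in B_\eta.
\end{equation}
Since only finitely many $R$-patches are centered at points of an FLC set,
$\Lambda\subset\RR_\Lambda(R)+F$ for a finite set $F$ depending on $R$. In
particular $\RR_\Lambda(R)$ is relatively dense. For $R\ge R_0$ it is
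contained in $\Lambda-\Lambda$. An FLC set is repetitive exactly when its
hull is minimal.

A set $M'\subset\R^d$ is {\em locally derivable} from $M$ if for each $R$
there is $R'$ such that $M'-x$ and $M'-y$ agree on $B_R$ whenever $M-x$ and
$M-y$ agree on $B_{R'}$. If this holds in both directions, the sets are
mutually locally derivable (MLD).

\section{Meyer sets}

A {\em lattice} is a discrete cocompact subgroup. Given a locally compact
abelian group $H$, a lattice $\LL\subset G\times H$ and a compact set
$W\subset H$, we write
\[
\cp(W)=\{t\in G:(t,h)\in\LL\text{ for some }h\in W\}.
\]
This set is locally finite. We impose no injectivity or density condition on
the projections of $\LL$. The following theorem goes back to Meyer
\cite{Meyer}. In this generality it is part of the characterization of Meyer
sets in \cite[Section~7]{St}.

\begin{thm}[\cite{Meyer,St}]\label{thm-Meyer}
For a relatively dense subset $M$ of a second countable locally compact
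abelian group $G$, the following are equivalent.
\begin{enumerate}
\item $M$ is locally finite and $M-M\subset M+F$ for a finite set $F$.
\item $M\subset\cp(W)$ for some $H$, $\LL$ and $W$ as above.
\end{enumerate}
Such sets are called {\em Meyer sets}. If $M$ is Meyer and $\eta>0$, then
$\{\beta\in\hG:\|\beta(a)\|\le\eta\text{ for all }a\in M\}$ contains a Meyer
set of $\hG$.
\end{thm}

By (2), every finite sum $M\pm\cdots\pm M$ is uniformly discrete. Any
relatively dense set $M\subset\cp(W)+F$ with $F$ finite is Meyer: the set
$M-M-M$ is locally finite, and its intersection with a large ball serves as
the finite set in (1). In particular all elements of the hull of a Meyer set
are Meyer.

For Theorem~\ref{main2} we also need the address map.

\begin{thm}[{\cite[Theorem~3.1]{Lag}}]\label{thm-Lag}
The group generated by a Meyer set $M\subset\R^d$ is free of finite rank. If
$k_1,\dots,k_n$ are the integer coordinates with respect to a basis of this
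group, then there are $\beta_i\in\R^{d*}$ such that $k_i-\beta_i$ is bounded
on $M$.
\end{thm}

\section{Pattern equivariant functions and approximate eigenvalues}

A function from $G$ to $\R$ or $\TM$ is {\em weakly pattern equivariant} if
it has the form $t\mapsto g(\Lambda-t)$ with $g$ continuous on $\Omega$. The
function $g$ is unique, as the orbit of $\Lambda$ is dense.

\subsection{Return vectors}
For FLC sets, approximate eigenvalues can be recognized from the quantity
\[
\osc_\Lambda(\beta)=\lim_{R\to\infty}\ \sup_{t\in\RR_\Lambda(R)}\|\beta(t)\|.
\]
In $\R^d$, part (a) of the next lemma is \cite[Lemmas~4.1 and~4.2]{KS}.

\begin{lem}\label{lem-osc}
Let $\Lambda$ be an FLC Delone set and $\beta\in\hG$.
\begin{enumerate}
\item[(a)] $\beta\in E$ if and only if $\osc_\Lambda(\beta)=0$.
\item[(b)] If $\beta\in E_\epsilon$ then $\osc_\Lambda(\beta)\le\epsilon$.
If $\osc_\Lambda(\beta)<\eta<1/4$ then $\beta\in E_{2\eta}$.
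\end{enumerate}
\end{lem}

\begin{proof}
The function $f$ in (\ref{eq-EV}) is uniformly continuous, so
$\beta\in E_\epsilon$ implies $\osc_\Lambda(\beta)\le\epsilon$. Conversely,
let $\osc_\Lambda(\beta)<\eta$. By (\ref{eq-match}) and the continuity of
$\beta$ there is $\delta>0$ such that
\[
D(\Lambda-x,\Lambda-y)\le\delta\ \Longrightarrow\
\|\beta(x)-\beta(y)\|\le\eta .
\]
If $\eta$ can be taken arbitrarily small, then $\Lambda-x\mapsto\beta(x)$ is
well defined and uniformly continuous, and it extends to an eigenfunction.
This proves (a).

For (b), cover $\Omega$ by finitely many open $\delta$-balls with centers
$\Lambda-x_j$. Take a subordinate partition of unity $\varphi_j$ and set
$g=\sum_j\varphi_je^{2\pi i\beta(x_j)}$. Then $g(\Lambda-x)$ is a convex
combination of unit vectors that make an angle at most $2\pi\eta<\pi/2$ with
$e^{2\pi i\beta(x)}$. Hence $|g|\ge\cos2\pi\eta$ on $\Omega$, and the
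continuous function $f=(\arg g)/2\pi$ satisfies
$\|f(\Lambda-x)-\beta(x)\|\le\eta$. This gives (\ref{eq-EV}) with
$\epsilon=2\eta$ on the orbit of $\Lambda$, and so on $\Omega$.
\end{proof}

\subsection{Minimal hulls}
The next proof is the argument of Gottschalk and Hedlund \cite{GH}, a
version of which underlies \cite[Proposition~4.3]{KS}.

\begin{lem}\label{lem-GH}
If $\Omega$ is minimal and $0\le\epsilon<1/3$, then $E_\epsilon=E$.
\end{lem}

\begin{proof}
Given (\ref{eq-EV}), let $c(\omega,t)\in[-\epsilon,\epsilon]$ represent
$f(\omega-t)-f(\omega)-\beta(t)$. Then $c$ is continuous, and
$c(\omega,s+t)=c(\omega,s)+c(\omega-s,t)$ because the two sides differ by an
integer of size at most $3\epsilon$. The functions
$u^+=\sup_tc(\cdot,t)$ and $u^-=\inf_tc(\cdot,t)$ therefore satisfy
$u^\pm(\omega)=c(\omega,s)+u^\pm(\omega-s)$. They are lower and upper
semicontinuous, respectively. So $u^+-u^-$ is invariant and lower
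semicontinuous, hence constant by minimality. It follows that $u^+$ is
continuous, and $f+u^+$ is an eigenfunction for $\beta$.
\end{proof}

\subsection{The space of errors}\label{sec-errors}
Without minimality the error in (\ref{eq-EV}) need not be removable, and we
keep track of it as follows. Let $\ell^\infty(G)$ be the Banach space of all
bounded real functions on $G$. The weakly pattern equivariant functions form
a subspace $\aaa$, which is isometric to $C(\Omega,\R)$ and hence closed.
Let $Q=\ell^\infty(G)/\aaa$ with the quotient norm, and let
\[
\eee=\{(\beta,[b])\in\hG\times Q:\ \beta+b \bmod 1
\text{ is weakly pattern equivariant}\}.
\]
This is a well defined subgroup of $\hG\times Q$.

Let $\epsilon<1/12$ and $N\subset E_\epsilon$. For each $\beta\in N$ choose
a solution $f_\beta$ of (\ref{eq-EV}) with $f_\beta(\Lambda)=0$. Then
\[
f_\beta(\Lambda-t)=\beta(t)+b_\beta(t)\pmod 1
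\]
for a continuous function $b_\beta:G\to[-\epsilon,\epsilon]$. Put
$q(\beta)=[b_\beta]$ and
\[
\tilde N=\{(\beta,q(\beta)):\beta\in N\}\subset\eee .
\]
The following proposition is the main step towards Theorem~\ref{main}.

\begin{prop}\label{prop-finite}
If $N$ is a Meyer set, then $q(N)$ lies in a finite dimensional subspace
$V\subset Q$, and $\tilde N-\tilde N\subset\tilde N+\tilde F$ for a finite
set $\tilde F\subset\hG\times V$.
\end{prop}

\begin{proof}
We first show that $q$ respects six-term relations, as a Freiman
homomorphism does. Suppose that $\sum_{i=1}^6m_i\beta_i=0$, where
$\beta_i\in N$ and $m_i=\pm1$. Put $f=\sum m_if_{\beta_i}$ and
$b=\sum m_ib_{\beta_i}$. Then $f(\Lambda-t)=b(t)$ mod $1$, and
$|b|\le6\epsilon<1/2$. By continuity $f$ maps all of $\Omega$ into the arc
$[-6\epsilon,6\epsilon]$, so it has a continuous lift
$g:\Omega\to[-6\epsilon,6\epsilon]\subset\R$. Since $b(t)=g(\Lambda-t)$, we
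have $b\in\aaa$. That is, $\sum m_iq(\beta_i)=0$.

Choose a finite set $F$ with $N-N\subset N+F$. Let $\tilde F$ consist of the
elements of $\tilde N-\tilde N-\tilde N$ whose first coordinate is in $F$.
Then $\tilde N-\tilde N\subset\tilde N+\tilde F$. By the previous paragraph
an element of $\tilde N-\tilde N-\tilde N$ is determined by its first
coordinate, so $\tilde F$ is finite.

Let $V$ be the span of the second coordinates of $\tilde F$. It is finite
dimensional, so $Q/V$ is a normed space. The image $S$ of $q(N)$ in $Q/V$ is
nonempty and satisfies $S-S\subset S$, so it is a subgroup. It is also
bounded. Hence $S=\{0\}$.
\end{proof}

\section{Topological conjugacies}

\subsection{Symbolic Delone sets}
For tilings of Euclidean space, statements like the following can be found
in \cite[Section~3]{FS}.

\begin{lem}\label{lem-symb}
Meyer sets are symbolic, and so are FLC Delone sets in compactly generated
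groups. A Delone set that is conjugate to a symbolic one is symbolic.
\end{lem}

\begin{proof}
Let $\Lambda$ have FLC and put $\Delta=\Lambda-\Lambda$. The elements of
$\Xi$ are subsets of the locally finite set $\Delta$. The conditions
$t\in\xi$, for $t\in\Delta$, thus define clopen sets that separate the
points of $\Xi$. So $\Xi$ is totally disconnected.

Let $\omega,\omega'\in\Omega$ have Hausdorff distance at most $\delta<r/2$.
There is a bijection $a\mapsto a'$ between them with $|a-a'|\le\delta$. For
$a,b\in\omega$ the elements $a-b$ and $a'-b'$ of $\Delta$ are within
$2\delta$ of each other. If $\Lambda$ is Meyer and $\delta$ is small, they
coincide, so $a-a'$ is constant. If instead $B_L$ generates $G$, then any
two points of $\omega$ are joined by a chain in $\omega$ with steps of
length at most $L'=L+2R_0$. Since $\Delta\cap B_{L'+r}$ is finite, $a-a'$ is
constant along such chains once $\delta$ is small. In both cases $\Omega$ is
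expansive.

Now let $\phi:\Omega\to\Omega'$ be a conjugacy onto the hull of a symbolic
set, and let $r$ be a separation constant for both hulls. Expansivity of
$\Omega$ follows from the uniform continuity of $\phi$. Fix $\xi\in\Xi$ and
$a\in\phi(\xi)$. For $\omega$ in a small compact neighborhood $U$ of $\xi$
in $\Xi$, the set $\phi(\omega)$ has a unique point $a(\omega)$ within $r/3$
of $a$, and this point depends continuously on $\omega$. The map
$\omega\mapsto\phi(\omega-a(\omega))$ from $U$ to $\Xi'$ is injective.
Indeed, if $\omega_1-a(\omega_1)=\omega_2-a(\omega_2)$, then this set
contains both $-a(\omega_1)$ and $-a(\omega_2)$, which must then be equal.
So every point of $\Xi$ has a compact totally disconnected neighborhood, and
$\Xi$ is totally disconnected.
\end{proof}

\subsection{Moving points into a model set}
Our conjugacies move each point by a weakly pattern equivariant amount, like
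the shape conjugacies of \cite{CS,KS}. The map $p$ below is not required to
commute with translations.

\begin{prop}\label{prop-move}
Let $\Lambda$ be symbolic, let $\LL\subset G\times H$ be a lattice, and let
$p:\Omega\to(G\times H)/\LL$ be continuous. Suppose that
\[
p(\Lambda-t)=[t,h(t)]\qquad\text{for all }t\in G,
\]
where $h:G\to H$ has relatively compact range. Then $\Lambda$ is pointed
conjugate to a Meyer set $M\subset\cp(W)+F$, with $W\subset H$ compact and
$F$ finite. For any given $\eta>0$, the conjugacy can be chosen to move all
points by at most $\eta$.
\end{prop}

\begin{proof}
By expansivity we may decrease $\eta$ so that $\eta\le r/4$, and so that
elements of $\Omega$ at Hausdorff distance at most $2\eta$ differ by a
translation in $B_{r/4}$. Choose a compact neighborhood $W_0$ of $0$ in $H$,
and an open neighborhood $U\subset B_\eta\times W_0$ of $0$ that is mapped
homeomorphically onto an open subset $[U]$ of $(G\times H)/\LL$. Since $\Xi$
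is compact and totally disconnected, it has a finite clopen partition
$\{C_j\}$ such that $[x_j,y_j]-p(C_j)\subset[U]$ for suitable
$(x_j,y_j)\in G\times H$. We obtain a continuous map $(u,v):\Xi\to U$ with
\begin{equation}\label{eq-uv}
p(\xi)+[u(\xi),v(\xi)]=[x_j,y_j]\qquad\text{for }\xi\in C_j.
\end{equation}
Define
\[
\Phi(\omega)=\{a+u(\omega-a):a\in\omega\},\qquad M=\Phi(\Lambda).
\]
Each $\Phi(\omega)$ is a Delone set whose points are at least $r/2$ apart.
The map $\Phi$ commutes with translations and is continuous because $u$ is,
so it maps $\Omega$ onto $\Omega_M$.

Suppose that $\Phi(\omega)=\Phi(\omega')$. Then $\omega$ and $\omega'$ have
Hausdorff distance at most $2\eta$, so $\omega'=\omega-s$ with $|s|\le r/4$.
Thus $s$ is a period of $\Phi(\omega)$, which forces $s=0$. Hence $\Phi$ is
a conjugacy.

Finally, let $a\in\Lambda$ and $\xi=\Lambda-a\in C_j$. Equation
(\ref{eq-uv}) says that
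\[
\big(a+u(\xi)-x_j,\ h(a)+v(\xi)-y_j\big)\in\LL .
\]
So $M\subset\cp(W)+\{x_j\}_j$ with
$W=\bigcup_j(\overline{h(G)}+W_0-y_j)$, and $M$ is Meyer.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor-main}}

The implication from (ii) to (iii) is trivial. The rest of
Theorem~\ref{main} consists of three statements.

\begin{enumerate}
\item Condition (i) implies condition (ii).
\item If $E_\epsilon$ contains a Meyer set for some $\epsilon<1/12$, then
there are a finite dimensional subspace $V\subset Q$, a locally compact
abelian group $J$, a continuous homomorphism $\pi:J\to V$ and a lattice
$\Sigma\subset\hG\times J$ such that $(\beta,\pi(j))\in\eee$ for all
$(\beta,j)\in\Sigma$.
\item If $\Lambda$ is symbolic and such $V,J,\pi,\Sigma$ exist, then
$\Lambda$ is conjugate to a Meyer set by an arbitrarily small displacement.
\end{enumerate}

\begin{proof}[Proof of Statement 1]
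By Lemma~\ref{lem-symb}, $\Lambda$ is symbolic. As $E_\epsilon$ is a
conjugacy invariant, we may assume that $\Lambda$ is Meyer. Let
$0<\eta<1/12$. If $\|\beta\|\le\eta$ on $\Lambda$, then
$\osc_\Lambda(\beta)\le2\eta<3\eta$, so $\beta\in E_{6\eta}$ by
Lemma~\ref{lem-osc}. By Theorem~\ref{thm-Meyer}, $E_{6\eta}$ contains a
Meyer set.
\end{proof}

\begin{proof}[Proof of Statement 2]
Let $N\subset E_\epsilon$ be Meyer, and take $V$ and $\tilde F$ from
Proposition~\ref{prop-finite}. Choose any lattice $Z\subset V$ and put
\[
N'=\tilde N+(\{0\}\times Z)\subset\hG\times V.
\]
This set is locally finite and relatively dense, because $N$ and $Z$ are.
Moreover $N'-N'\subset N'+\tilde F$. We apply Theorem~\ref{thm-Meyer} in the
group $\hG\times V$. It gives a locally compact abelian group $J'$, a
lattice $\LL'\subset\hG\times V\times J'$ and a compact set $W'\subset J'$
such that for each $\beta\in N$ there is $j_\beta\in W'$ with
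\[
s_\beta=(\beta,q(\beta),j_\beta)\in\LL'.
\]
Let $\Sigma$ be the subgroup generated by the $s_\beta$. Let $J$ be the
closure of its projection to $V\times J'$, and let $\pi:J\to V$ be the
coordinate projection. Then $\Sigma$ is discrete in $\hG\times J$. Its image
in $\hG\times V$ is generated by $\tilde N$ and so lies in $\eee$.

Cocompactness is checked as in the Baake--Moody construction
\cite[Section~2]{St}. Let $K\subset\hG$ be compact with $N+K=\hG$. Let $C$
be a compact neighborhood of $0$ in $J$ that contains all
$(q(\beta),j_\beta)$. It exists because $q$ is bounded and $V$ is finite
dimensional. Given a point of $\hG\times J$, subtract an element of $\Sigma$
to bring its second coordinate into $C$. Then subtract some $s_\beta$ to
bring its first coordinate into $K$. The result lies in the compact set
$K\times(C-C)$.
\end{proof}

\begin{proof}[Proof of Statement 3]
Let $H=\widehat J$, and let $\LL\subset G\times H$ be the annihilator of
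$\Sigma$. By Pontryagin duality $\LL$ is a lattice and
$(G\times H)/\LL=\widehat\Sigma$. Choose $w_1,\dots,w_m\in\ell^\infty(G)$
whose classes form a basis of $V$, and write $\pi(j)=\sum_i\pi_i(j)[w_i]$.
For $t\in G$ define $h(t)\in H$ by
\[
h(t)(j)=\sum_iw_i(t)\pi_i(j)\pmod 1 .
\]
The range of $h$ is the image of a bounded subset of $\R^m$ under a
continuous homomorphism $\R^m\to H$, so it is relatively compact.

Let $s=(\beta,j)\in\Sigma$. Since $(\beta,\pi(j))\in\eee$, there is a unique
continuous $g_s:\Omega\to\TM$ with
\[
g_s(\Lambda-t)=\beta(t)+h(t)(j)\qquad\text{for all }t\in G.
\]
Uniqueness gives $g_{s+s'}=g_s+g_{s'}$. Hence $p(\omega)(s)=g_s(\omega)$
defines a continuous map $p:\Omega\to\widehat\Sigma$, and
$p(\Lambda-t)=[t,h(t)]$. Now apply Proposition~\ref{prop-move}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Part (a) follows from Theorem~\ref{main} and Lemma~\ref{lem-GH}. The
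necessity in (b) also follows from Theorem~\ref{main}.

For the sufficiency in (b), apply the construction of
Section~\ref{sec-errors} to the relatively dense set $N=E_\epsilon$. Recall
that $\check H^1(\Omega,\Z)$ is the group of homotopy classes of maps
$\Omega\to\TM$. If an integer combination $\sum m_if_{\beta_i}$ is
null-homotopic, it has a continuous lift $g:\Omega\to\R$. Since $\R^d$ is
connected, $g(\Lambda-t)$ and $\sum m_i(\beta_i(t)+b_{\beta_i}(t))$ differ
by a constant. Thus the linear form $\sum m_i\beta_i$ is bounded, hence
zero, and $\sum m_iq(\beta_i)=0$. Because $\check H^1(\Omega,\Z)$ has finite
rank, it follows that the real span of $\tilde N$ in $\R^{d*}\times Q$ is
finite dimensional.

Given $\beta\in\R^{d*}$, choose $\beta_n\in N$ at bounded distance from
$n\beta$. Then $(\beta_n,q(\beta_n))/n\to(\beta,0)$. So the span has the
form $\R^{d*}\times V$. A basis chosen from $\tilde N$ generates a lattice
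$\Sigma\subset\eee$ in this space, and Statement~3 applies with $J=V$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Let $M\subset\R^d$ be a repetitive FLC Delone set with eigenvalue group $E$.
Identify two functions $\R^d\to\R^d$ if they agree on $\RR_M(R)$ for some
$R$. By Lemma~\ref{lem-osc}(a), the class of $t\mapsto\rd{\beta(t)}v$ is
additive in $\beta\in E$, as well as in $v\in\R^d$. So the class of
\[
\rd{\tau}:\ t\mapsto\sum_i\rd{\beta_i(t)}v_i
\]
depends only on $\tau=\sum_i\beta_i\otimes v_i\in E\otimes_\Z\R^d$, and it
is additive in $\tau$. We say that $\tau$ {\em fits} $M$ if this is the
class of the identity, as in (\ref{eq-round}).

\begin{lem}\label{lem-unique}
At most one tensor fits $M$, and such a tensor lies in $\sss(E)$.
\end{lem}

\begin{proof}
If $\tau$ fits $M$, then the linear map $t\mapsto t-\sum\beta_i(t)v_i$ is
bounded on the relatively dense set $\RR_M(R)$, so it vanishes.

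Write the difference of two tensors that fit $M$ as
$\sum_{i=1}^n\beta_i\otimes u_i$, with the $\beta_i$ independent over $\Z$.
Then $\sum\rd{\beta_i(t)}u_i=0$ on some $\RR_M(R)$. If some $u_i\ne0$, the
integer vectors $(\rd{\beta_i(t)})_i$ with $t\in\RR_M(R)$ do not span
$\R^n$. They are then all orthogonal to some nonzero $m\in\Z^n$. So
$\sum m_i\beta_i$ is bounded on $\RR_M(R)$ and hence zero, a contradiction.
\end{proof}

An expression $\tau=\sum_{i=1}^n\beta_i\otimes v_i$ for an element of
$\sss(E)$ gives a cut and project scheme. Let
$\bb=(\beta_1,\dots,\beta_n):\R^d\to\R^n$ and $\bv(y)=\sum y_iv_i$, so that
$\bv\circ\bb=\mathrm{id}$. With $H=\ker\bv$, the map
$(t,h)\mapsto\bb(t)+h$ is an isomorphism $\R^d\times H\to\R^n$. Let $\LL$ be
the preimage of $\Z^n$. Then $(\R^d\times H)/\LL\cong\TM^n$ and
\begin{equation}\label{eq-cp}
\cp(W)=\{\bv(k):k\in\Z^n,\ k-\bb(\bv(k))\in W\}.
\end{equation}

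\begin{proof}[Proof of part (a)]
Suppose that $\tau$ fits $\Lambda$. By (\ref{eq-round}) and (\ref{eq-cp}),
$\RR_\Lambda(R)\subset\cp(W)$ for $W=H\cap[-\frac12,\frac12]^n$. Finitely
many translates of $\RR_\Lambda(R)$ cover $\Lambda$, so $\Lambda$ is Meyer.

For the converse we argue as in \cite{AC}. Let $\Lambda$ be Meyer, let
$v_1,\dots,v_n$ be a basis of the group it generates, and take $k_i$ and
$\beta_i$ from Theorem~\ref{thm-Lag}. The function $k_i-\beta_i$ is bounded
on $\Lambda$, and its increment from $a$ to $b$ depends only on $b-a$. By
\cite[Corollary~4.4]{KS}, a bounded function on a repetitive FLC set, whose
increments between neighboring points are determined by patches of a fixed
radius, is a uniform limit of functions that are each determined by patches
of a fixed radius. Therefore
\[
\sup_{t\in\RR_\Lambda(R)}|k_i(t)-\beta_i(t)|\to0\qquad(R\to\infty).
\]
So $\beta_i\in E$ by Lemma~\ref{lem-osc}, and $k_i(t)=\rd{\beta_i(t)}$ on
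$\RR_\Lambda(R)$ for large $R$. As $t=\sum k_i(t)v_i$, this is
(\ref{eq-round}). The remaining assertions are Lemma~\ref{lem-unique}.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $M$ and $M'$ be Meyer sets that are pointed conjugate to $\Lambda$. They
are repetitive and have eigenvalue group $E$. If they are MLD, then each
$\RR_{M'}(R)$ contains some $\RR_M(R')$. So $\tau_{M'}$ fits $M$, and
$\tau_M=\tau_{M'}$.

Conversely, let $\tau_M=\tau_{M'}=\sum\beta_i\otimes v_i$. Take any $R$ so
large that (\ref{eq-round}) holds for both sets and all $\|\beta_i\|<1/4$ on
$\RR_M(R)$. There is a conjugacy sending $M$ to $M'$, and it is uniformly
continuous. By (\ref{eq-match}) there is thus $R'\ge R$ with the following
property. If $M-x$ and $M-y$ agree on $B_{R'}$, then $M'-x$ and $M'-y-s$
agree on $B_R$ for some $s$ with all $|\beta_i(s)|<1/4$. Put $t=x-y$. Then
$t\in\RR_M(R)$, $t-s\in\RR_{M'}(R)$ and
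$\rd{\beta_i(t-s)}=\rd{\beta_i(t)}$. Equation (\ref{eq-round}) gives
$t-s=t$, so $s=0$. Hence $M'$ is locally derivable from $M$, and by symmetry
the sets are MLD.

It remains to realize a given $\tau=\sum\beta_i\otimes v_i\in\sss(E)$.
Eigenfunctions for the $\beta_i$ that vanish at $\Lambda$ define a
continuous map $p:\Omega\to\TM^n\cong(\R^d\times H)/\LL$ with
$p(\Lambda-t)=[t,0]$. By Lemma~\ref{lem-symb} and
Proposition~\ref{prop-move}, $\Lambda$ is pointed conjugate to a Meyer set
$M\subset\cp(W)+F$. By (\ref{eq-cp}), each $t\in M-M$ can be written as
$\bv(k)+z$, where $z\in F-F$ and $k\in\Z^n$ is at uniformly bounded distance
from $\bb(t)$. Consequently
\[
t-\rd{\tau}(t)=\bv\big(k-\rd{\bb(t)}\big)+z
\]
takes only finitely many values on $M-M$. The same quantity equals
$\bv(\bb(t)-\rd{\bb(t)})$, which by Lemma~\ref{lem-osc}(a) tends to $0$
uniformly on $\RR_M(R)$ as $R\to\infty$. So it vanishes on $\RR_M(R)$ for
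large $R$, and $\tau_M=\tau$.
\end{proof}

\section{Counterexamples}\label{sec-ex}

A familiar defect in a crystal shows why exact eigenvalues cannot be used in
Theorem~\ref{main}. The set
\[
\Lambda=\{0,-1,-2,\dots\}\cup\{\sqrt2,\ \sqrt2+1,\ \sqrt2+2,\dots\}
\]
is Meyer. Every $\RR_\Lambda(R)$ contains $1$ and an element of $\Z+\sqrt2$,
so $E=\{0\}$ by Lemma~\ref{lem-osc}. The next two examples show that
relative denseness is too weak a condition.

\subsection{A repetitive set with a dense group of eigenvalues}
Let $p_1<p_2<\cdots$ be the odd primes, let $K=\prod_n\Z/p_n\Z$, and let
$G=\Z\times K$. This group is compactly generated, and
$\hG=\TM\times\widehat K$ with $\widehat K=\bigoplus_n\Z/p_n\Z$.

\begin{thm}
There is a repetitive FLC Delone set in $\Z\times K$ whose topological
eigenvalues are dense in the dual group, but which is not conjugate to a
Meyer set.
\end{thm}

\begin{proof}
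Choose $1\le i_n<p_n$ with $i_n\equiv4^n\pmod{p_n}$. Define words, called
$n$-blocks, by $U_0=0$, $V_0=1$ and
\[
U_n=U_{n-1}^{\,4p_n-i_n}\,V_{n-1}^{\,i_n},\qquad
V_n=U_{n-1}^{\,3p_n-i_n}\,V_{n-1}^{\,p_n+i_n}.
\]
Both $n$-blocks have length $L_n=4^nP_n$, where $P_n=p_1\cdots p_n$. Let
$s(\cdot)$ count the ones in a word. By induction $s(V_n)-s(U_n)=P_n$, and
so
\begin{equation}\label{eq-cong}
s(V_n)\equiv s(U_n)=4p_ns(U_{n-1})+i_nP_{n-1}\equiv L_n/p_n\pmod{p_n}.
\end{equation}
Let $x\in\{0,1\}^\Z$ be the limit of the words $V_n.U_n$. All four pairs of
$n$-blocks occur in both $(n+2)$-blocks, so $x$ is uniformly recurrent. The
boundaries of the $n$-blocks are exactly the boundaries of $(n-1)$-blocks at
which $V_{n-1}$ is followed by $U_{n-1}$. By induction they are locally
determined by $x$.

Put $\mathbf 1=(1,1,\dots)\in K$ and $\Lambda=\{\lambda_m:m\in\Z\}$, where
$\lambda_0=0$ and $\lambda_{m+1}-\lambda_m=(1,x_m\mathbf 1)$. This is a
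repetitive FLC Delone set. Given $n$, for large $R$ every element of
$\RR_\Lambda(R)$ is an integer combination of $(L_n,s(U_n)\mathbf 1)$ and
$(L_n,s(V_n)\mathbf 1)$. By (\ref{eq-cong}) the characters
\[
\alpha_n(m,k)=\frac m{L_n},\qquad
\gamma_n(m,k)=\frac m{p_n^2}-\frac{k_n}{p_n}
\]
vanish on these two elements, so they belong to $E$. The $\alpha_n$ generate
a dense subgroup of $\TM$, and the images of the $\gamma_n$ generate
$\widehat K$. Thus $E$ is dense.

These characters generate $E$. Indeed, after subtracting a combination of
the $\gamma_n$, an eigenvalue has the form $(m,k)\mapsto\theta m$. The word
$U_n$ occurs at every multiple of $L_{n+1}$. For large $n$,
Lemma~\ref{lem-osc} then gives $\|j\theta L_{n+1}\|<1/4$ for all $j\in\Z$,
which forces $\theta L_{n+1}=0$ in $\TM$. It follows that $E$ is a torsion
group whose $p_n$-primary part is cyclic of order $p_n^2$, with generator
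$\gamma_n$.

Suppose that $N\subset E$ is Meyer. Then $N-N\subset N+F$ for a finite set
$F\subset E$, which generates a finite group $\langle F\rangle$. So
$\Gamma=N+\langle F\rangle$ is a subgroup of $E$ that is locally finite and
relatively dense in $\hG$. Its image in $\widehat K$ has finite index, and
therefore contains the summand $\Z/p_n\Z$ for all large $n$. The
$p_n$-primary part of $\Gamma$ maps onto this summand, so it contains
$\gamma_n$. But then $\Gamma$ contains infinitely many points
$p_n\gamma_n=(1/p_n,0)$ of the compact set $\TM\times\{0\}$, a
contradiction. Now apply Corollary~\ref{cor-main}(a).
\end{proof}

\subsection{A subset of the line with many approximate eigenvalues}

\begin{thm}
There is an FLC Delone set $\Lambda\subset\R$ such that $E_\epsilon$ is
relatively dense for every $\epsilon>0$, but which is not conjugate to a
Meyer set.
\end{thm}

\begin{proof}
We first deform a substitution tiling along a contracting eigenvector, as in
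\cite{CS} and \cite[Section~8.3]{KS}. We then insert infinitely many kinds
of defects.

\smallskip\noindent{\em Step 1: a repetitive set $X$.}
Consider the primitive substitution
\[
\sigma:\quad a\mapsto cab,\quad b\mapsto cac,\quad
\bar a\mapsto c\bar a\bar b,\quad \bar b\mapsto c\bar ac,\quad
c\mapsto ca\bar a .
\]
It is recognizable: the images of letters are distinct, and they begin
exactly at the occurrences of $ca$ and $c\bar a$. Let $\mu=(1-\sqrt5)/2$.
Define an additive weight on words by
\[
w(a)=-w(\bar a)=1,\qquad w(b)=-w(\bar b)=\mu-1,\qquad w(c)=0 .
\]
Then $w(\sigma(u))=\mu w(u)$. Every legal word $u$ consists of $\sigma(u')$,
for a shorter legal word $u'$, and at most four more letters. Hence
$|w(u)|\le8+|\mu||w(u')|$, and $w$ is bounded on legal words.

Give each letter $o$ the length $1+w(o)/2$. These five lengths are positive
and distinct. Let $X$ be the set of endpoints in the tiling given by a legal
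bi-infinite sequence. It is repetitive and has FLC. Given $n$, for large $R$
every element of $\RR_X(R)$ is, up to sign, the length
$3^n|u|+\mu^nw(u)/2$ of $\sigma^n(u)$ for some legal $u$. So
$\Z[1/3]\subset E(X)$ by Lemma~\ref{lem-osc}. On the other hand, the
supertile $\sigma^{n+1}(c)$ has length $3^{n+1}$, begins with $\sigma^n(c)$
and is followed by $\sigma^n(c)$. Every eigenvalue $\beta$ therefore
satisfies $\|3^n\beta\|\to0$. Thus $E(X)=\Z[1/3]$.

\smallskip\noindent{\em Step 2: the set $\Lambda$.}
Let $t_0=0$, and for $k\ge1$ let $t_k=3^{k^2}+\mu^{k^2}/2>2$ be the length
of $\sigma^{k^2}(a)$. The $t_k$ are distinct modulo $1$, and each
$X\cap(X+t_k)$ is relatively dense. Choose a sequence $k(j)$, $j\ge0$, that
vanishes for even $j$ and takes each value $k\ge0$ infinitely often. Choose
points $y_1<y_2<\cdots$ with
\[
y_j\in(X+t_{k(j-1)})\cap(X+t_{k(j)}),\qquad y_{j+1}-y_j\to\infty .
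\]
Put $I_0=(-\infty,y_1]$ and $I_j=[y_j,y_{j+1}]$, and let $\Lambda$ agree
with $X+t_{k(j)}$ on $I_j$. Only five gap lengths occur, so $\Lambda$ is an
FLC Delone set.

\smallskip\noindent{\em Step 3: approximate eigenvalues.}
Fix $R$. The number of $y_j$ in an interval of length $2R'$ is $o(R')$,
uniformly in the interval. So if $R'$ is large and $\Lambda-x$ and
$\Lambda-y$ agree on $B_{R'}$, then $B_{R'}$ contains a ball of radius $R$
that avoids all the points $y_j-x$ and $y_j-y$. It follows that
$x-y-t_k+t_l\in\RR_X(R)$ for some $k,l$. Therefore
\begin{equation}\label{eq-defect}
\osc_\Lambda(\beta)\le2\sup_k\|\beta t_k\|\qquad\text{for }\beta\in\Z[1/3].
\end{equation}

Let $0<\eta<1/20$. Choose $k_0\ge1$ such that
$t_k\le\eta\min(t_{k+1},3^{(k+1)^2})$ for $k\ge k_0$. For such $k$, an
interval of length $2/t_k$ contains an interval of length
$2\eta/t_k\ge2/t_{k+1}$ on which $\|\beta t_k\|\le\eta$. Let $I$ be any unit
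interval and $l\ge k_0$. By induction, $I$ contains an interval of length
$2\eta/t_l$ on which $\|\beta t_k\|\le\eta$ for $k_0\le k\le l$. That
interval contains a point $\beta\in3^{-(l+1)^2}\Z$. For $k>l$ we have
$\|\beta t_k\|\le|\beta||\mu|^{k^2}$, which is at most $\eta$ if $l$ was
chosen large enough for $I$. Thus
\[
P=\{\beta\in\Z[1/3]:\|\beta t_k\|\le\eta\text{ for all }k\ge k_0\}
\]
meets every unit interval.

Split $P$ into finitely many classes such that
$\|(\beta-\beta')t_k\|\le\eta$ for $k<k_0$ whenever $\beta,\beta'$ are in
the same class. Subtract from each class one of its elements. The union of
the resulting sets is relatively dense, and its elements satisfy
$\sup_k\|\beta t_k\|\le2\eta$. By (\ref{eq-defect}) and Lemma~\ref{lem-osc}
they lie in $E_{10\eta}$.

\smallskip\noindent{\em Step 4: no conjugate Meyer set.}
Suppose that $\phi$ is a conjugacy from $\Omega_\Lambda$ onto the hull of a
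Meyer set. We have $X\in\Omega_\Lambda$, since $X$ is repetitive and agrees
with $\Lambda$ on a half-line. The sets $M=\phi(\Lambda)$ and $Y=\phi(X)$
are Meyer, and $Y$ is repetitive with eigenvalue group $\Z[1/3]$. The only
element of $\sss(\Z[1/3])$ is $1\otimes1$. So Theorem~\ref{main2}(a) gives
$\RR_Y(R)\subset\Z$ for large $R$. For such $R$,
\[
Z_R=\{m\in\R:(Y-m)\cap B_R=Y\cap B_R\}
\]
is a relatively dense subset of $\Z\cap(M-M)$. Since $M-(M-M)$ is locally
finite, it follows that $M\subset\Z+F$ for a finite set $F$.

Fix $k$. For each large $R$ choose $m_R\in Z_R$ such that $m_R+B_R$ lies in
an interval $I_j$ with $k(j)=k$. As $R\to\infty$ we have $Y-m_R\to Y$, hence
$X-m_R\to X$, and hence $\Lambda-m_R\to X+t_k$. Applying $\phi$ gives
$M-m_R\to Y+t_k$. The $m_R$ are integers, so $Y+t_k\subset\Z+F$. This cannot
hold for all $k$, because the $t_k$ are distinct modulo $1$.
\end{proof}

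\end{document}
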